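\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Geometric control for measurable anisotropic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped wave equation on a compact Riemannian manifold, with a damping given by the Gaussian Friedrichs quantization of an arbitrary nonnegative bounded measurable function on the cosphere bundle. We prove that the energy decays exponentially if and only if the geometric control condition holds uniformly along almost every geodesic. No regularity and no unique continuation hypothesis are needed. We also bound the best decay rate from both sides, and prove logarithmic decay for every nonzero symbol. The main tool is a pointwise lower bound in Egorov's theorem: a fixed proportion of the phase space density of any high-frequency wave is transported exactly by the geodesic flow. Finally, we show on every manifold that for sums of squares with bounded coefficients, not even ellipticity implies uniform decay.
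\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$. Given a bounded nonnegative operator $W$ on $L^2(M)$, consider
\begin{equation}\label{dwe}
\begin{cases}
\partial_t^2u-\Delta_gu+2W\partial_tu=0,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1(M)\oplus L^2(M).
\end{cases}
\end{equation}
The energy
\[
E(u,t)=\frac12\int_M|\nabla_gu|^2+|\partial_tu|^2\,dv_g
\]
is nonincreasing, and the basic problem is to decide from the geometry of $W$ how fast it decays.

For multiplication by a continuous function, exponential decay is equivalent to the geometric control condition \cite{RT}. Lebeau \cite{Le} computed the best rate for smooth damping and showed that any nonzero damping gives logarithmic decay. For multiplication by an $L^\infty$ function, Burq and G\'erard \cite{BG} introduced a generalized control condition. They proved that it is necessary and conjectured that it is sufficient. Sufficiency has been established on flat tori under structural or regularity hypotheses, such as polygonal damping \cite{BG} or damping in $H^{1/2}\cap L^\infty(\mathbb T^2)$ \cite{JS}. See also \cite{Ro}.

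Keeler and Kleinhenz \cite{KK} studied damping that depends on the direction of propagation, taking $W=\sum B_j^*B_j$ with $B_j\in\Psi^0_{c\ell}(M)$. They extended Lebeau's formula to this setting. They also showed that exponential decay is equivalent to two conditions: geometric control for the principal symbol, and the requirement that $W$ annihilate no nonconstant eigenfunction of $\Delta_g$. The second condition is not geometric, and hypotheses of this type also appear in later work \cite{PVW}. It cannot be dropped for an arbitrary quantization, as one sees by subtracting from the identity the projection onto one eigenfunction.

We show that for a standard positive quantization, both this condition and all regularity of the symbol can be removed. Put $\Lambda=\sqrt{-\Delta_g}$ and $U(t)=e^{-it\Lambda}$. Let $\varphi_t$ be the Hamiltonian flow of $p=|\xi|_g$, and let $S^*M=\{p=1\}$.

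Cover $M$ by finitely many coordinate patches $\Omega_j$, each relatively compact in a larger patch where $dv_g=dx$. Fix real functions $\chi_j\in C_c^\infty(\Omega_j)$ with $\sum\chi_j^2=1$. For $\rho=(x,\xi)\in\R^{2n}$ and $0<h\le1$, set
\[
e^h_\rho(y)=(\pi h)^{-n/4}\exp\Big(\frac ih\,\xi\cdot(y-x)-\frac{|y-x|^2}{2h}\Big),\qquad e^h_{j,\rho}=\chi_je^h_\rho\in C^\infty(M).
\]
The \emph{Husimi density} of $u\in L^2(M)$ is the function on $T^*M$ given by
\[
H_hu(\rho)=(2\pi h)^{-n}\sum_{j:\,x\in\Omega_j}|\langle u,e^h_{j,\rho}\rangle|^2.
\]
Fix a nonnegative $\kappa\in C_c^\infty(0,\infty)$ which is positive on $[\frac14,4]$ and satisfies $\int\kappa(s)\,ds/s=1$. For real $w\in L^\infty(S^*M)$, extended to be homogeneous of degree zero, define $\Op^+(w)$ by
\begin{equation}\label{defW}
\langle\Op^+(w)u,u\rangle=\int_0^1\int_{T^*M}w(\rho)\,\kappa(|\xi|_g)\,H_hu(\rho)\,d\rho\,\frac{dh}h.
\end{equation}
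This is the Friedrichs, or anti-Wick, quantization with Gaussian windows; compare \cite{CF} and \cite[Ch.~VII]{Ta}. It splits a wave of frequency $\lambda$ into frequency windows of width $\lambda^{1/2}$ and multiplies each piece by $w(\cdot,\xi)$. For smooth $w$ it is a classical pseudodifferential operator with principal symbol $w$.

Except in Theorem~\ref{T5} and Section~\ref{S7}, we take
\[
W=\Op^+(w),\qquad 0\le w\le w_0,
\]
where $w_0$ is a constant and $w$ is measurable and not almost everywhere zero. The following is the phase space form of the condition in \cite{BG}.

\begin{assumption}[Essential geometric control condition]\label{A}
There are $T,c>0$ such that
\[
\int_0^Tw(\varphi_t\rho)\,dt\ge c\quad\text{for almost every }\rho\in S^*M.
\]
\end{assumption}

\begin{theorem}\label{T1}
There are $C,\beta>0$ such that all solutions of \eqref{dwe} satisfy
\begin{equation}\label{decay}
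E(u,t)\le Ce^{-\beta t}E(u,0),\qquad t\ge0,
\end{equation}
if and only if $w$ satisfies Assumption~\ref{A}.
\end{theorem}

We next turn to the rate. Let $\alpha$ be the supremum of those $\beta$ for which \eqref{decay} holds with some $C$. Let $D_0$ be the supremum of the real parts of the nonzero eigenvalues of
\[
A_W=\begin{pmatrix}0&\mathrm{Id}\\ \Delta_g&-2W\end{pmatrix}.
\]
Define
\[
L(T)=\essinf_{\rho\in S^*M}\frac1T\int_0^Tw(\varphi_t\rho)\,dt,\qquad L_\infty=\lim_{T\to\infty}L(T)=\sup_{T>0}L(T).
\]
The last equality holds because $TL(T)$ is superadditive.

\begin{theorem}\label{T2}
For each $T>0$ there is $c_T>0$, depending on $w$ only through $w_0$, such that
\[
2\min\{-D_0,\,c_TL(T)\}\le\alpha\le2\min\{-D_0,\,L_\infty\}.
\]
The upper bound is an equality if every orbit of $\varphi_t$ spends a set of times of measure zero in the set of discontinuities of $w$.
\end{theorem}

Defect measures do not suffice for the lower bound, because a measurable symbol can vary on the scale $h^{1/2}$ of a single wave packet. The Husimi density is not transported by the flow on that scale, and it may vanish where the damping acts. The following inequality replaces Egorov's theorem. Write $\K=\{\frac14\le|\xi|_g\le4\}$.

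\begin{theorem}\label{T3}
For each $T>0$ there are $C_T,h_T>0$ with the following property. If $h<h_T$, $u=\mathbf 1_{[1/2,2]}(h\Lambda)u$ and $\|u\|_{L^2}=1$, then
\[
\frac1{C_T}\le\int_\K\inf_{0\le t\le T}H_h(U(t)u)(\varphi_t\rho)\,d\rho
\le\int_\K\sup_{0\le t\le T}H_h(U(t)u)(\varphi_t\rho)\,d\rho\le C_T.
\]
\end{theorem}

Thus the Husimi density of every such wave dominates, at all points and times, an exact solution of the Liouville equation of mass at least $1/C_T$.

\begin{rmk}
Theorem~\ref{T3} can be integrated against any nonnegative weight on $[0,T]\times\K$, bounded or not. The result lies between constant multiples of the essential infimum and supremum of the integrals of the weight along rays. For the position density in Euclidean space, the corresponding upper bound is the Mizohata--Takeuchi conjecture, which is false \cite{Ca}.
\end{rmk}

The unique continuation hypothesis of \cite{KK} holds automatically for $\Op^+(w)$, in a quantitative form. This gives the analogue of Lebeau's logarithmic theorem.

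\begin{theorem}\label{T4}
Without Assumption~\ref{A}, there is $C>0$ such that
\begin{equation}\label{qUC}
\|v\|^2\le Ce^{C\lambda}\big(\langle Wv,v\rangle+\|(\Lambda-\lambda)v\|^2\big),\qquad v\in H^1(M),\ \lambda\ge1,
\end{equation}
and all solutions of \eqref{dwe} with data in $H^2\oplus H^1$ satisfy
\[
E(u,t)^{1/2}\le\frac{C}{\log(2+t)}\|(u_0,u_1)\|_{H^2\oplus H^1}.
\]
\end{theorem}

Our last result shows that the choice of quantization matters for rough symbols. Let
\[
Ju=\big(u,\nabla_g(1-\Delta_g)^{-1/2}u\big),
\]
and let $\Pi(x)$ be a bounded field of nonnegative symmetric endomorphisms of $\R\oplus TM$. Then $J^*\Pi J$ is a sum of squares as in \cite{KK}, but with bounded coefficients. Its principal symbol at $(x,\xi)\in S^*M$ is $\langle\Pi(x)(1,i\xi),(1,i\xi)\rangle$.

\begin{theorem}\label{T5}
On every $(M,g)$ there is such a field $\Pi$, smooth outside one closed geodesic, for which $W=J^*\Pi J$ has principal symbol at least $1$ everywhere and annihilates no eigenfunction of $\Delta_g$, but \eqref{decay} fails for every $\beta>0$.
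\end{theorem}

\begin{rmk}
Two questions are not settled here. First, for $w=a(x)$ the operator $\Op^+(w)$ is the Friedrichs symmetrization of $a$ and not multiplication by $a$. Hence Theorem~\ref{T1} proves a phase space analogue of the Burq--G\'erard conjecture, not the conjecture itself. Second, for general measurable $w$ we do not determine $\alpha$ exactly.
\end{rmk}

\subsection{Outline of the article}
Section~\ref{S2} proves Theorem~\ref{T3}. We rescale around points where the Husimi density is comparable to its local average, and pass to a limit which is a Lipschitz family of entire functions. The zeros of such a family sweep out a set of measure zero. The selection of good points and the use of normal families are adapted from sampling theory for holomorphic and band-limited functions \cite{Lu,OC,Ko}.

Section~\ref{S3} describes the action of $W$ on coherent states. Sections~\ref{S4} and~\ref{S5} prove the two bounds in Theorem~\ref{T2}. The upper bound follows the Gaussian beam argument of \cite{KK}, carried out at Lebesgue points of $w$. Section~\ref{S6} proves Theorems~\ref{T1} and~\ref{T4}, and Section~\ref{S7} constructs the example in Theorem~\ref{T5}.

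\section{Propagation of the Husimi density}\label{S2}

Unlabeled norms are $L^2$ norms, and inner products are linear in the first argument. We fix a Riemannian distance $d$ on $T^*M$. By Plancherel's theorem,
\[
S_h:L^2(M)\to\bigoplus_jL^2(\R^{2n}),\qquad (S_hu)_j(\sigma)=(2\pi h)^{-n/2}\langle u,e^h_{j,\sigma}\rangle,
\]
is an isometry.

\begin{definition}
A family $\psi\in C^\infty(M)$ is a \emph{coherent state at} $\rho=(x,\xi)$ if, modulo $O(h^\infty)$ in $C^\infty(M)$, it is supported in a coordinate patch around $x$ and has the form
\[
h^{-n/4}e^{i\xi\cdot(y-x)/h}\,a\big(h^{-1/2}(y-x)\big),
\]
where the \emph{profile} $a=a(Y)$ stays in a bounded subset of $\mathscr S(\R^n)$.
\end{definition}

The center $\rho$ may depend on $h$, but always stays in a compact subset of $T^*M\setminus0$. We use the following standard facts, which hold uniformly in $\rho$ and over bounded sets of profiles; see \cite{CR,PU,Zw}.

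\begin{lemma}\label{facts}
The definition does not depend on the coordinates. Let $\psi$ and $\psi'$ be coherent states at $\rho$ and $\rho'$.
\begin{enumerate}
\item[(a)] For every $N$, $|\langle\psi,\psi'\rangle|\le C_N(1+h^{-1/2}d(\rho,\rho'))^{-N}$.
\item[(b)] For $|t|\le T$, $U(t)\psi$ is a coherent state at $\varphi_t\rho$.
\item[(c)] If $\psi$ has profile $a$, then $h\Lambda\psi$ has profile
\[
p(\rho)a+h^{1/2}\big(\partial_xp(\rho)\cdot Y\,a-i\,\partial_\xi p(\rho)\cdot\nabla a\big)+O_{\mathscr S}(h).
\]
\end{enumerate}
\end{lemma}

For the rest of this section, $T$ is fixed and $u$ is as in Theorem~\ref{T3}. Let $\K_0=\{\frac13\le|\xi|_g\le3\}$. By the frequency localization of $u$, the function $(S_hu)_j$ is $O(h^\infty)$ in $L^2$ outside $\K_0\cap T^*\Omega_j$. Set
\[
N_t=(2\pi h)^nH_h(U(t)u),
\]
so that
\begin{equation}\label{mass}
\int_{\K_0}N_0\,d\rho=(2\pi h)^n(1+O(h^\infty)).
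\end{equation}
We measure the local size of $u$ by the positive function $m$ defined by
\[
m(\rho)^2=h^n+h^{-n}\int_{\K_0}\big(1+h^{-1/2}d(\rho,\sigma)\big)^{-2n-1}N_0(\sigma)\,d\sigma.
\]

\begin{lemma}\label{maj}
We have
\begin{equation}\label{mprop}
\int_\K m^2\,d\rho\le Ch^n,\qquad m(\rho')\le\big(1+h^{-1/2}d(\rho,\rho')\big)^{n+1}m(\rho).
\end{equation}
If $\rho\in\K$, $0\le t\le T$, and $\psi$ is a coherent state at $\varphi_t\rho$, then
\begin{equation}\label{mtest}
|\langle U(t)u,\psi\rangle|\le Cm(\rho).
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{mprop} follow from \eqref{mass} and the triangle inequality. By Lemma~\ref{facts}(b), it suffices to prove \eqref{mtest} for $t=0$. Since $S_h$ is an isometry, Lemma~\ref{facts}(a) gives
\[
|\langle u,\psi\rangle|\le Ch^{-n}\int_{\K_0}N_0(\sigma)^{1/2}\big(1+h^{-1/2}d(\rho,\sigma)\big)^{-2n-1}d\sigma+O(h^\infty).
\]
Now apply the Cauchy--Schwarz inequality and use $m\ge h^{n/2}$.
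\end{proof}

The next lemma is the reason that the infimum over $t$ can be taken inside the integral. It uses that the zero set of a holomorphic function has real codimension two.

\begin{lemma}\label{zeros}
Let $I$ be a compact interval and let $F:I\times\C^n\to\C$ be locally Lipschitz. Suppose that for each $t$, the function $F(t,\cdot)$ is entire and not identically zero. Let $R_t:\R^{2n}\to\C^n$ be a smooth family of real linear isomorphisms. Then
\[
\{\zeta\in\R^{2n}:\ F(t,R_t\zeta)=0\text{ for some }t\in I\}
\]
has measure zero.
\end{lemma}

\begin{proof}
Each $F(t,\cdot)$ vanishes to finite order at every point. The zero set of $F$ is therefore contained in the countable union of the sets
\[
Z_{\nu,i}=\{\partial_z^\nu F=0,\ \partial_{z_i}\partial_z^\nu F\ne0\},\qquad \nu\in\mathbb N_0^n,\quad 1\le i\le n.
\]
By Cauchy's formula, all $z$-derivatives of $F$ are locally Lipschitz.

Let $(t,z)$ and $(t',z')$ be points of $Z_{\nu,i}$ in a sufficiently small box around a given point of that set. Changing only $z_i$ to $z_i'$ changes $\partial_z^\nu F$ by at least $c|z_i-z_i'|$. Since $\partial_z^\nu F$ vanishes at both points,
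\[
|z_i-z_i'|\le C\Big(|t-t'|+\sum_{l\ne i}|z_l-z_l'|\Big).
\]
So $Z_{\nu,i}$ is locally a Lipschitz graph over a subset of $\R\times\C^{n-1}$, and has Hausdorff dimension at most $2n-1$. The same is true of its image under $(t,z)\mapsto R_t^{-1}z$.
\end{proof}

Write $N_*(\rho)=\inf_{0\le t\le T}N_t(\varphi_t\rho)$. This function is lower semicontinuous, and hence measurable.

\begin{prop}\label{local}
For every $\varepsilon>0$ there are $\delta,h_0>0$, independent of $u$, with the following property. If $h<h_0$, $\rho_0\in\K_0$ and $N_0(\rho_0)\ge\varepsilon m(\rho_0)^2$, then
\[
\int_{d(\rho,\rho_0)<h^{1/2}}N_*(\rho)\,d\rho\ge\delta h^nm(\rho_0)^2.
\]
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of triples $(h,u,\rho_0)$ satisfying the hypothesis, with $h\to0$, such that
\begin{equation}\label{contra}
h^{-n}m(\rho_0)^{-2}\int_{d(\rho,\rho_0)<h^{1/2}}N_*\,d\rho\longrightarrow0.
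\end{equation}
We may assume that $\rho_0\to\rho_*$. Write $\rho(t)=(x(t),\xi(t))=\varphi_t\rho_0$. Cover $[0,T]$ by finitely many compact intervals $I\subset[0,T]$, on each of which the base point of $\varphi_t\rho_*$ stays in one of the open sets $\{\chi_j\ne0\}$. Fix such a pair $(I,j)$ and work in the $j$th chart.

\emph{Step 1: a limiting family of entire functions.} For $z\in\C^n$ and $t\in I$, let $\psi_{t,z}$ be the coherent state at $\rho(t)$ with profile
\[
a(t,Y)=\pi^{-n/4}\chi_j\big(x(t)+h^{1/2}Y\big)\,e^{-|Y|^2/2+\bar z\cdot Y}
\]
and no remainder. Put
\[
F_h(t,z)=m(\rho_0)^{-1}\langle U(t)u,\psi_{t,z}\rangle.
\]
This function is entire in $z$. Identify $z=q-i\eta$ with $(q,\eta)\in\R^{2n}$. Completing the square gives
\begin{equation}\label{Fh}
\big|\langle U(t)u,e^h_{j,\rho(t)+h^{1/2}(q,\eta)}\rangle\big|=m(\rho_0)\,e^{-|q|^2/2}\,|F_h(t,z)|.
\end{equation}
By \eqref{mtest}, the functions $F_h$ are locally uniformly bounded. Moreover,
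\[
\partial_tF_h=m(\rho_0)^{-1}\langle U(t)u,(\partial_t+i\Lambda)\psi_{t,z}\rangle.
\]
By Lemma~\ref{facts}(c), for $z$ in a compact set, the profile of $(\partial_t+i\Lambda)\psi_{t,z}$ is
\[
\frac ih\,(p-\xi\cdot\dot x)\,a+h^{-1/2}\Big(i(\dot\xi+\partial_xp)\cdot Y\,a+(\partial_\xi p-\dot x)\cdot\nabla a\Big)+O_{\mathscr S}(1).
\]
The first two terms vanish, by Hamilton's equations and the homogeneity of $p$. So \eqref{mtest} shows that $\partial_tF_h$ is also locally uniformly bounded.

Along a subsequence, $F_h$ converges locally uniformly on $I\times\C^n$. The limit $F_I$ is locally Lipschitz, and entire in $z$.

\emph{Step 2: the limit is nonzero at each time.} Fix $t\in I$. Since $N_0(\rho_0)\ge\varepsilon m(\rho_0)^2$, there is an index $l$ such that $\psi=U(t)e^h_{l,\rho_0}$ satisfies
\begin{equation}\label{big}
|\langle U(t)u,\psi\rangle|\ge c\,m(\rho_0).
\end{equation}
Now $\psi$ is a coherent state at $\rho(t)$, and $\chi_j$ is bounded away from zero near $x(t)$. Hence $\psi=\chi_j\psi'+O(h^\infty)$, where $\psi'$ is a coherent state on $\R^n$ at $\rho(t)$ with no remainder. Expand
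\[
\psi'=(2\pi h)^{-n}\int\langle\psi',e^h_\sigma\rangle\,e^h_\sigma\,d\sigma
\]
and substitute $\sigma=\rho(t)+h^{1/2}(q,\eta)$. The coefficients decay rapidly in $(q,\eta)$, uniformly in $h$. By \eqref{Fh},
\[
\frac{|\langle U(t)u,\psi\rangle|}{m(\rho_0)}\le C_N\int_{|z|\le h^{-1/4}}(1+|z|)^{-N}e^{-|q|^2/2}|F_h(t,z)|\,dq\,d\eta+O(h^\infty).
\]
On the domain of integration, Lemma~\ref{maj} gives
\[
e^{-|q|^2/2}|F_h(t,z)|\le C\,\frac{m(\varphi_{-t}\sigma)}{m(\rho_0)}\le C(1+|z|)^{n+1}.
\]
If $F_I(t,\cdot)$ vanished identically, dominated convergence would contradict \eqref{big}.

\emph{Step 3: a ball of rays that avoids all the zeros.} Fix coordinates near $\rho_*$. Uniformly for $t\in I$ and bounded $\zeta$,
\[
\varphi_t(\rho_0+h^{1/2}\zeta)=\rho(t)+h^{1/2}\big(R_t\zeta+o(1)\big),\qquad R_t=d\varphi_t(\rho_*).
\]
By Lemma~\ref{zeros}, there are points $\zeta_0$ arbitrarily close to $0$ such that $F_I(t,R_t\zeta_0)\ne0$ for every interval $I$ of the cover and every $t\in I$. By compactness, these functions are bounded away from zero for $\zeta$ in a small ball around $\zeta_0$.

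For such $\zeta$ and small $h$, \eqref{Fh} gives $N_*(\rho_0+h^{1/2}\zeta)\ge c\,m(\rho_0)^2$. If $\zeta_0$ and the ball are small enough, these points lie within distance $h^{1/2}$ of $\rho_0$. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{mtest}, $N_t(\varphi_t\rho)\le Cm(\rho)^2$ for $\rho\in\K$. Together with \eqref{mprop}, this gives the upper bound.

For the lower bound, let $\mathcal G=\{\rho\in\K_0:N_0(\rho)\ge\varepsilon m(\rho)^2\}$. The integral of $N_0$ over $\K_0\setminus\mathcal G$ is at most $C\varepsilon h^n$. For a small fixed $\varepsilon$, \eqref{mass} therefore gives
\[
\int_{\mathcal G}m^2\,d\rho\ge c\int_{\mathcal G}N_0\,d\rho\ge c'h^n.
\]
Integrate Proposition~\ref{local} over $\rho_0\in\mathcal G$. Balls of radius $h^{1/2}$ have volume $O(h^n)$, so
\[
Ch^n\int_\K N_*\,d\rho\ge\delta h^n\int_{\mathcal G}m^2\,d\rho\ge\delta c'h^{2n}.\qedhere
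\]
\end{proof}

\section{The damping operator acting on coherent states}\label{S3}

We may write \eqref{defW} as
\[
W=\int_0^1Q_h\,\frac{dh}h,\qquad Q_h=S_h^*\,b\,S_h,
\]
where $b$ acts on the $j$th component as multiplication by $\mathbf 1_{\Omega_j}(x)\,w\,\kappa(|\xi|_g)$. In each chart $b$ is supported where $C_0^{-1}\le|\xi|\le C_0$. For $f\in L^2(\R^n)$, with the unitary Fourier transform,
\[
(2\pi h)^{-n}\int_{\R^n}|\langle f,e^h_{(x,\xi)}\rangle|^2\,dx=(\pi h)^{-n/2}\int e^{-|\xi-h\eta|^2/h}|\hat f(\eta)|^2\,d\eta.
\]
Integrating over $C_0^{-1}\le|\xi|\le C_0$, we obtain
\begin{equation}\label{Qbound}
\langle Q_hu,u\rangle\le Cw_0\sum_j\int\Big(\mathbf 1_{[1/(2C_0),\,2C_0]}(h|\eta|)+e^{-c/h-c|\eta|}\Big)|\widehat{\chi_ju}(\eta)|^2\,d\eta.
\end{equation}
In particular $\|W\|\le Cw_0$. By the Cauchy--Schwarz inequality in \eqref{defW}, we also have
\begin{equation}\label{CS}
\|\Op^+(a)u\|^2\le C\langle\Op^+(a^2)u,u\rangle
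\end{equation}
for real $a\in L^\infty(S^*M)$.

Suppose for a moment that $w$ is smooth. Replacing $\mathbf 1_{\Omega_j}$ by a smooth cutoff equal to $1$ near $\supp\chi_j$ changes $W$ by a smoothing operator. Between the factors $\chi_j$, the operator $Q_h$ then has semiclassical Weyl symbol
\[
e^{h\Delta_{x,\xi}/4}b\sim\sum_k\frac{(h/4)^k}{k!}\Delta_{x,\xi}^kb.
\]
After integration against $dh/h$, the $k$th term is homogeneous of degree $-k$ at large frequencies. So $\Op^+(w)\in\Psi^0_{c\ell}(M)$, with principal symbol $w$.

For measurable $w$, the following holds in place of the symbol calculus.

\begin{lemma}\label{leb}
Let $\rho\in S^*M$ be a Lebesgue point of $w$, and let $\psi$ be a coherent state at $\rho$. Then $\|(W-w(\rho))\psi\|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Fix $s>0$. For $\sigma=(x,\xi)$ write $s\sigma=(x,s\xi)$. Then $s\rho$ is a Lebesgue point of $w\kappa$, and $e^{sh}_{j,\sigma}$ is a coherent state at $s^{-1}\sigma$ for the parameter $h$.

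The function $S_{sh}\psi$ is $O(h^\infty)$ in $L^2$ away from $s\rho$. Near $s\rho$, Lemma~\ref{facts}(a) bounds it by
\[
C_Nh^{-n/2}\big(1+h^{-1/2}d(\sigma,s\rho)\big)^{-N}.
\]
Its $j$th component is negligible unless the base point of $\rho$ lies in $\supp\chi_j$. Since $S_{sh}^*S_{sh}=\mathrm{Id}$, it follows that
\[
\|(Q_{sh}-\kappa(s)w(\rho))\psi\|\le\|(b-\kappa(s)w(\rho))S_{sh}\psi\|\longrightarrow0.
\]
Choose $R$ large, with $\supp\kappa\subset[1/R,R]$. By dominated convergence,
\[
\Big\|\int_{h/R}^{Rh}Q_{h'}\psi\,\frac{dh'}{h'}-w(\rho)\psi\Big\|\longrightarrow0.
\]

Let $W'$ be the integral over the remaining values of $h'$. Then $0\le W'\le W$, so $\|W'\psi\|^2\le C\langle W'\psi,\psi\rangle$. Each $\widehat{\chi_j\psi}$ is concentrated where $|\eta|$ is comparable to $1/h$. Hence \eqref{Qbound} shows that $\langle W'\psi,\psi\rangle\to0$ if $R$ is large enough.
\end{proof}

\section{The upper bound for $\alpha$}\label{S4}

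Let $\mathscr E=(H^1(M)/\C)\oplus L^2(M)$, with norm $\|(u,v)\|_{\mathscr E}^2=\|\Lambda u\|^2+\|v\|^2$, and let $A$ be the operator induced on $\mathscr E$ by $A_W$. It is a bounded dissipative perturbation of a skew-adjoint operator with compact resolvent. So $A$ generates a contraction semigroup and has compact resolvent.

The operators $A$ and $A_W$ have the same nonzero eigenvalues, and \eqref{decay} says that $\|e^{tA}\|^2\le Ce^{-\beta t}$. Testing on eigenvectors gives $\alpha\le-2D_0$. Since $L(T)\le L_\infty$, the bound $\alpha\le2L_\infty$ follows from the next proposition.

\begin{prop}
For every $T>0$, $\|e^{TA}\|\ge e^{-TL(T)}$.
\end{prop}

\begin{proof}
The flow preserves Liouville measure. By Fubini's theorem, almost every $\rho\in S^*M$ has the property that $\varphi_t\rho$ is a Lebesgue point of $w$ for almost every $t$. Fix such a $\rho$.

Let $\psi$ be a normalized coherent state at $\rho$. After an $O(h^\infty)$ change, we may assume $\psi=\mathbf 1_{[1/2,2]}(h\Lambda)\psi$. Given a nonnegative $\omega\in C^\infty([0,T])$, put
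\[
G(t)=\exp\Big(-\int_0^t\omega(s)\,ds\Big),\qquad u(t)=iG(t)\Lambda^{-1}U(t)\psi.
\]
Then $\|(u,\partial_tu)\|_{\mathscr E}=\sqrt2\,G(t)+O(h)$, and
\[
(\partial_t^2-\Delta_g+2W\partial_t)u=2G(t)\big(W-\omega(t)\big)U(t)\psi+O_{L^2}(h).
\]
Apply Duhamel's formula and let $h\to0$. Lemma~\ref{leb} and dominated convergence give
\[
\sqrt2\,G(T)\le\sqrt2\,\|e^{TA}\|+2\int_0^T|w(\varphi_t\rho)-\omega(t)|\,dt.
\]
Letting $\omega$ tend to $t\mapsto w(\varphi_t\rho)$ in $L^1(0,T)$, we obtain
\[
\|e^{TA}\|\ge\exp\Big(-\int_0^Tw(\varphi_t\rho)\,dt\Big).
\]
This holds for almost every $\rho$, which proves the proposition.
\end{proof}

\section{The lower bound for $\alpha$}\label{S5}

We first turn Theorem~\ref{T3} into a stationary estimate.

\begin{prop}\label{obs}
For each $T>0$ there are $C,\lambda_0>0$, depending on $w$ only through $w_0$, such that
\[
L(T)\|v\|^2\le C\big(\langle Wv,v\rangle+\|(\Lambda-\lambda)v\|^2\big),\qquad v\in H^1(M),\ \lambda\ge\lambda_0.
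\]
\end{prop}

\begin{proof}
Let $u=\mathbf 1_{[\lambda-1,\lambda+1]}(\Lambda)v$ and $r=\|(\Lambda-\lambda)v\|$. For large $\lambda$, Theorem~\ref{T3} applies to $u$ whenever $\frac23\le h\lambda\le\frac32$. The flow preserves $d\rho$ and $|\xi|_g$, and $\kappa(|\xi|_g)$ is bounded below on $\K$. Therefore
\begin{align*}
\int_0^T\langle WU(t)u,U(t)u\rangle\,dt
&\ge c\int_{2/(3\lambda)}^{3/(2\lambda)}\int_\K\int_0^Tw(\varphi_t\rho)\,H_h(U(t)u)(\varphi_t\rho)\,dt\,d\rho\,\frac{dh}h\\
&\ge c'\,TL(T)\|u\|^2.
\end{align*}
On the other hand, $\|u-v\|\le r$ and $\|U(t)u-e^{-it\lambda}v\|\le(1+T)r$ for $0\le t\le T$. So the left side is at most
\[
2T\langle Wv,v\rangle+2T(1+T)^2\|W\|r^2.
\]
Since $L(T)\le w_0$, the result follows.
\end{proof}

The passage to the resolvent of $A$ is standard. We include it to keep track of the constants.

\begin{lemma}\label{res}
Let $\lambda\in\R$ with $|\lambda|\ge1$, and let $B\ge1$. Suppose that
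\[
\|v\|^2\le B\big(\langle Wv,v\rangle+\|(\Lambda-|\lambda|)v\|^2\big)\quad\text{for all }v\in H^1(M).
\]
Then $A-i\lambda$ is invertible and $\|(A-i\lambda)^{-1}\|\le CB$, where $C$ depends on $w$ only through $w_0$.
\end{lemma}

\begin{proof}
Let $V=(u,v)$ lie in the domain of $A$. Put $F=(f_0,f_1)=(A-i\lambda)V$ and $v_\pm=v\pm i\Lambda u$. A direct computation gives
\begin{equation}\label{half}
(\Lambda\mp\lambda)v_\pm=\Lambda f_0\mp i(f_1+2Wv),\qquad 2\langle Wv,v\rangle=-\Real\langle F,V\rangle_{\mathscr E}.
\end{equation}
Let $r^2=\|F\|_{\mathscr E}^2+\|F\|_{\mathscr E}\|V\|_{\mathscr E}$. Then $\langle Wv,v\rangle\le r^2$ and $\|(\Lambda\mp\lambda)v_\pm\|\le Cr$.

If $\lambda\ge1$, this gives $\|v_-\|\le Cr$. Applying the hypothesis to $v_+=2v-v_-$ gives $\|v_+\|^2\le CBr^2$. If $\lambda\le-1$, exchange $v_+$ and $v_-$. In both cases
\[
\|V\|_{\mathscr E}^2=\tfrac12\big(\|v_+\|^2+\|v_-\|^2\big)\le CBr^2,
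\]
and hence $\|V\|_{\mathscr E}\le CB\|F\|_{\mathscr E}$. Invertibility follows because $A$ has compact resolvent.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T2}]
We may assume $L(T)>0$. Proposition~\ref{obs}, Lemma~\ref{res} and a Neumann series give $c_T>0$ such that
\begin{equation}\label{strip}
(A-z)^{-1}\text{ is uniformly bounded for }|\Real z|\le c_TL(T),\ |\Imag z|\ge\lambda_0.
\end{equation}
If $D_0=0$ there is nothing more to prove. Otherwise, let $0<\gamma<\min\{-D_0,c_TL(T)\}$.

The resolvent is bounded on $\Real z\ge\gamma$ by contractivity. The rectangle $|\Real z|\le\gamma$, $|\Imag z|\le\lambda_0$ contains no nonzero eigenvalue, and $0$ is not an eigenvalue by Lemma~\ref{noimag} below. So the resolvent is bounded on $\Real z\ge-\gamma$. The Gearhart--Pr\"uss theorem \cite{Pr} then gives $\|e^{tA}\|\le Ce^{-\gamma t}$, and hence $\alpha\ge2\gamma$.
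\end{proof}

\begin{proof}[Proof of the equality in Theorem~\ref{T2}]
Let $\mathcal D$ be the set of discontinuities of $w$, and suppose that every orbit spends zero time in $\mathcal D$. By the preceding argument, it suffices to show that for $0<\gamma<L_\infty$ the resolvent is bounded when $|\Real z|\le\gamma$ and $|\Imag z|$ is large. We use defect measures \cite{Ge}, as in \cite{Le,KK}.

Suppose this fails. Then there are $\gamma'\in[-\gamma,\gamma]$, a sequence with $|\lambda|\to\infty$, and unit vectors $V$ such that $(A-i\lambda)V=-\gamma'V+o(1)$. Assume first that $\lambda\to+\infty$. By \eqref{half}, $v_-\to0$ and
\[
(\Lambda-\lambda)v_+=-i(W-\gamma')v_++o(1).
\]
Thus $v_+$ tends weakly to zero. Along a subsequence it has a nonzero defect measure $\mu$ on $S^*M$. For real $a\in C^\infty(S^*M)$, pairing with $i[\Lambda,\Op^+(a)]$ gives
\begin{equation}\label{comm}
\int\{p,a\}\,d\mu=-2\lim\Real\langle(W-\gamma')v_+,\Op^+(a)v_+\rangle.
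\end{equation}

The right side is $O(\|a\|_\infty)$. Hence $t\mapsto(\varphi_t)_*\mu$ is Lipschitz in total variation. By hypothesis $\int_0^1\mu(\varphi_{-t}\mathcal D)\,dt=0$, so $\mu(\mathcal D)=0$.

For smooth $w'$, use \eqref{CS} and approximate $|w-w'|^2$ from above by smooth functions. Since $\mu(\mathcal D)=0$, we get
\[
\limsup\|\Op^+(w-w')v_+\|^2\le C\int|w-w'|^2\,d\mu.
\]
The right side can be made arbitrarily small, so \eqref{comm} becomes
\begin{equation}\label{transport}
\int\big(\{p,a\}+2(w-\gamma')a\big)\,d\mu=0.
\end{equation}

Choose $T$ with $L(T)>\gamma$, and write $\langle w\rangle_T=T^{-1}\int_0^Tw\circ\varphi_t\,dt$. This function is continuous by dominated convergence. It is unchanged if $w$ is replaced by its lower semicontinuous envelope. By Dini's theorem, there is a smooth $w'\le w$ with $\langle w'\rangle_T>\gamma$ everywhere. The function
\[
q=\frac1T\int_0^T(T-t)\,w'\circ\varphi_t\,dt
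\]
satisfies $\{p,q\}=\langle w'\rangle_T-w'$. With $a=e^{2q}$, the integrand in \eqref{transport} is strictly positive, which is a contradiction.

If $\lambda\to-\infty$, we use $v_-$ instead. This reverses the sign of $\{p,a\}$ in \eqref{transport}, and we take $a=e^{-2q}$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T4}}\label{S6}

Since $w$ is not almost everywhere zero, there are an index $j$ and a set
\[
\Sigma\subset T^*\Omega_j\cap\{1\le|\xi|_g\le2\}
\]
of positive measure on which $w\ge c>0$. For $v\in L^2(M)$, consider the entire function
\[
\Phi_h(z)=\int_{\R^n}e^{-(y-z)\cdot(y-z)/(2h)}\chi_j(y)v(y)\,dy.
\]
It satisfies
\begin{equation}\label{barg}
\langle v,e^h_{j,(x,\xi)}\rangle=(\pi h)^{-n/4}e^{-|\xi|^2/(2h)}\,\Phi_h(x-i\xi).
\end{equation}

\begin{lemma}\label{noimag}
The operator $A$ has no spectrum on the imaginary axis.
\end{lemma}

\begin{proof}
Suppose $A(u,v)=i\lambda(u,v)$ with $\lambda\in\R$. By \eqref{half}, $\langle Wv,v\rangle=0$. So for almost every $h$, the function $\Phi_h$ vanishes on a set of positive measure, and hence identically. Thus $\chi_jv=0$.

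Also $Wv=0$, so $-\Delta_gv=\lambda^2v$. Elliptic unique continuation gives $v=0$. Then $\Delta_gu=0$, and $(u,v)=0$ in $\mathscr E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assumption~\ref{A} says that $L(T)>0$ for some $T$. If \eqref{decay} holds with $\beta>0$, then $L_\infty>0$ by Theorem~\ref{T2}, and Assumption~\ref{A} follows.

Conversely, suppose $L(T)>0$. By \eqref{strip}, only finitely many eigenvalues satisfy $\Real z\ge-c_TL(T)$. By Lemma~\ref{noimag}, each has negative real part. Hence $D_0<0$, and $\alpha>0$ by Theorem~\ref{T2}.
\end{proof}

For Theorem~\ref{T4} we use the spectral inequality \cite{JL}. It states that for every nonempty open set $\Omega\subset M$ there is $C$ such that
\begin{equation}\label{LR}
\|v\|\le e^{C\lambda}\|v\|_{L^2(\Omega)}\quad\text{whenever }v=\mathbf 1_{[0,\lambda+1]}(\Lambda)v,\ \lambda\ge1.
\end{equation}
Because the metric is only smooth, the frequency localization of $v$ is not exponentially accurate. We must therefore show separately that the mass found by \eqref{LR} lies at frequencies $O(\lambda)$.

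\begin{proof}[Proof of Theorem~\ref{T4}]
Choose a coordinate ball $B(x_0,r)$ on which $|\chi_j|$ is bounded below. Let $K$ and $K'$ be large constants, chosen below in that order. Suppose first that $\|v\|=1$ and that $v$ lies in the range of the spectral projector
\[
P=\mathbf 1_{\{|\Lambda-\lambda|\le e^{-K'\lambda}\}}.
\]
For $(2K\lambda)^{-1}\le h\le(K\lambda)^{-1}$, put $\theta(y)=\chi_j(y)e^{-|y-x_0|^2/(2h)}$. If $K$ is large, \eqref{LR} on $B(x_0,r/2)$ gives
\begin{equation}\label{low}
\|\theta v\|\ge c\,e^{-r^2/(8h)-C\lambda}\ge c\,e^{-r^2/(4h)}.
\end{equation}
Now take $K'$ so large that $\|(\Delta_g+\lambda^2)v\|\le Ce^{-r^2/(4h)}$.

Integration by parts gives
\[
\|\nabla_g(\theta v)\|^2=\Real\langle-\Delta_gv,\theta^2v\rangle+\|v\nabla_g\theta\|^2.
\]
We have $h|\nabla_g\theta|\le C|\theta|$ on $B(x_0,r)$, and $h|\nabla_g\theta|\le Ce^{-r^2/(2h)}$ outside it. With \eqref{low}, this gives
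\[
\|h\nabla_g(\theta v)\|\le C\|\theta v\|.
\]
So at least half of the $L^2$ mass of the semiclassical Fourier transform of $\theta v$ lies in a fixed ball $|\xi|\le C_1$. Up to a phase and a normalizing factor polynomial in $h$, that transform is $\xi\mapsto\langle v,e^h_{j,(x_0,\xi)}\rangle$. By \eqref{barg} and \eqref{low}, there is $z_0$ in a fixed compact set such that
\[
h\log|\Phi_h(z_0)|\ge-C.
\]

The function $h\log|\Phi_h|$ is subharmonic and bounded above on compact sets, uniformly in $h$ and $v$. The sub-mean value inequality at $z_0$ therefore bounds it in $L^1$ on a ball containing $\Sigma$. By Chebyshev's inequality, it is at least $-C$ on a subset of $\Sigma$ of half the measure.

Hence $\int_\Sigma H_hv\,d\rho\ge e^{-C/h}$. Integrating over our range of $h$ gives $\langle Wv,v\rangle\ge e^{-C\lambda}$.

For general $v\in H^1(M)$, apply this to $Pv$ and use
\[
\|v-Pv\|\le e^{K'\lambda}\|(\Lambda-\lambda)v\|.
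\]
This proves \eqref{qUC}.

By Lemmas~\ref{res} and~\ref{noimag}, $\|(A-i\lambda)^{-1}\|\le Ce^{C|\lambda|}$ for all real $\lambda$. For a contraction semigroup, this bound implies
\[
\|e^{tA}A^{-1}\|\le\frac C{\log(2+t)}
\]
by \cite{Bu,BD}. This is the stated decay.
\end{proof}

\section{An elliptic damping without uniform decay}\label{S7}

We now prove Theorem~\ref{T5}. The operator $A$ is defined as in Section~\ref{S4}, with $W=J^*\Pi J$. Let $\Gamma\subset M$ be a closed geodesic, which exists by the Lyusternik--Fet theorem. We begin with a standard construction of quasimodes.

\begin{lemma}\label{quasi}
Let $\varepsilon>0$ and let $\Omega$ be a neighborhood of $\Gamma$. There are $\lambda\ge1/\varepsilon$ and a real $u\in C^\infty(M)$ such that
\[
\|u\|=1,\qquad\|(\Lambda-\lambda)u\|\le\varepsilon,\qquad\|Ju\|_{L^2(M\setminus\Omega)}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a normalized coherent state at a unit covector tangent to $\Gamma$. Choose $f\in\mathscr S(\R)$ with $\|f\|=1$ and $\hat f$ compactly supported. Set $u_\lambda=f(T(\Lambda-\lambda))\psi$. The spectral theorem gives
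\[
\int_\R\|u_\lambda\|^2\,d\lambda=T^{-1},\qquad\int_\R\|(\Lambda-\lambda)u_\lambda\|^2\,d\lambda=C_fT^{-3}.
\]
For small $h$, at least half of the first integral comes from $\frac12\le h\lambda\le2$. Hence some $\lambda$ in this range satisfies
\[
\|(\Lambda-\lambda)u_\lambda\|^2+h^2\le4C_fT^{-2}\|u_\lambda\|^2.
\]
The function $u_\lambda$ is a superposition of the states $U(t)\psi$ with $|t|\le CT$. So $Ju_\lambda=O(h^\infty)$ outside $\Omega$, whereas $\|u_\lambda\|\ge ch$.

The operators $\Lambda$ and $J$ commute with complex conjugation. Take $T$ large and then $h$ small, and normalize whichever of $\Real u_\lambda$ and $\Imag u_\lambda$ has the larger norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Since $n\ge2$, $\Gamma$ has measure zero. We may therefore apply Lemma~\ref{quasi} inductively, in shrinking neighborhoods of $\Gamma$. We obtain real normalized functions $u_k$, numbers $\lambda_k\to\infty$, radii $r_k\downarrow0$ with $r_1$ small, and smooth functions $0\le\eta_k\le1$ such that
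\[
\supp\eta_k\subset\{r_{k+1}<\operatorname{dist}(\cdot,\Gamma)<r_k\},
\]
\[
\|(\Lambda-\lambda_k)u_k\|\le\frac1k,\qquad\int_M(1-\eta_k)|Ju_k|^2\,dv_g\le\frac1k.
\]
At each step, $u_k$ is chosen after $r_k$, and $r_{k+1}$ is chosen after $u_k$. Define
\[
\Pi=\mathrm{Id}-\sum_k\eta_k\,\frac{Ju_k\otimes Ju_k}{|Ju_k|^2+1/k}.
\]
The supports of the $\eta_k$ are disjoint, so $0\le\Pi\le\mathrm{Id}$, and $\Pi$ is smooth outside $\Gamma$.

At each point, $\Pi\ge\mathrm{Id}-\nu\otimes\nu$ for some real unit vector $\nu=(\nu_0,\nu')$. For $|\xi|_g=1$ this gives
\[
\langle\Pi(1,i\xi),(1,i\xi)\rangle\ge2-\nu_0^2-(\nu'\cdot\xi)^2\ge1,
\]
which is the claimed bound on the symbol.

If $Wv=0$, then $\Pi Jv=0$. So $v$ vanishes on the nonempty open set $\{\operatorname{dist}(\cdot,\Gamma)>r_1\}$, where $\Pi=\mathrm{Id}$. Hence $W$ annihilates no eigenfunction.

Finally,
\[
\langle Wu_k,u_k\rangle\le\int_M\Big((1-\eta_k)|Ju_k|^2+\frac1k\Big)\,dv_g\longrightarrow0.
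\]
The mean of $u_k$ tends to zero. Let $v_k$ be $u_k$ minus its mean, and put $V_k=(-i\Lambda^{-1}v_k,v_k)$. Then $\|V_k\|_{\mathscr E}\to\sqrt2$, while
\[
(A-i\lambda_k)V_k=\big(\Lambda^{-1}(\Lambda-\lambda_k)v_k,\ i(\Lambda-\lambda_k)v_k-2Wv_k\big)\longrightarrow0\quad\text{in }\mathscr E.
\]
It follows that $\|e^{tA}\|=1$ for every $t\ge0$, so \eqref{decay} fails for every $\beta>0$.
\end{proof}

\end{document}
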